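\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Pout}{P_{\mathtt{out}}}

\begin{document}

\title{Dual-Hop Relaying with Hardware Impairments:\\
The Outage Probability by Counting Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bj\"ornson, Matthaiou, and Debbah found the exact outage probability (OP) of
dual-hop amplify-and-forward relaying with impaired transceivers under
Nakagami-$m$ fading. Their formula is a triple sum of Bessel functions,
obtained by expanding an integral and collecting the terms. This paper gives a
simpler proof. The channel gains are viewed as arrival times of two Poisson
processes, and three arrival counts then decide whether the link is in outage.
These counts are the three summation indices, and every summand is a product of
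the probabilities of three independent events. Nothing has to be expanded or
collected. The proof covers fixed and variable relay gain, all integer shape
parameters, all levels of impairments, and all thresholds.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{relay} that amplifies its received signal also forwards the
noise and hardware distortion of the first hop. The end-to-end
signal-to-noise-and-distortion ratio (SNDR) of amplify-and-forward (AF)
relaying therefore couples the two fading channels, and the outage probability
(OP) cannot be computed one hop at a time.

For ideal hardware, the OP was found in \cite{Emamian,Hasna} under Rayleigh
fading and in \cite{Tsiftsis,Senaratne} under Nakagami-$m$ fading.
Bj\"ornson, Matthaiou, and Debbah \cite{BMD} included transceiver impairments.
Their main result \cite[Theorem~1]{BMD}, which is the subject of this paper,
expresses the OP as a finite triple sum of Bessel functions when the shape
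parameters are integers. Non-integer shapes \cite{Xia} and more general fading
models \cite{Soleimani} have been handled with the heavier machinery of
bivariate $H$-functions.

The simplest earlier proof known to us is the calculation of \cite{Senaratne},
as adapted in \cite[Appendix~A]{BMD}. It conditions on one channel gain, shifts
the integration variable, inserts the Gamma distribution functions, expands two
binomials, integrates termwise by \cite[Eq.~(3.471.9)]{GR}, and regroups the
coefficients. Calculations of this type are also used for related systems; see
\cite[Eqs.~(49)--(50)]{Zhong} and, recently, \cite[Appendix~A]{Demirkol}. One
may first remove the impairments by a change of threshold
(Remark~\ref{rem:threshold} below), but the same calculation then remains to be
done for ideal hardware.

We replace the calculation by a partition of the event that no outage occurs.
This brings two benefits:
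\begin{itemize}
\item The proof of \cite[Theorem~1]{BMD} shrinks to one rearranged inequality
and one counting argument. It uses only the basic properties of a Poisson
process and the integral that defines the Bessel function. No earlier outage
formula is invoked, not even for Rayleigh fading.
\item The formula is explained term by term. Its indices are numbers of
arrivals, and its coefficients are Poisson probabilities that can be written
down directly.
\end{itemize}

The ingredients have precedents. Treating a Gamma variable of integer shape as
an arrival time is Erlang's method of stages \cite[Ch.~4]{Kleinrock}. Our
rearranged inequality is the change of variables in \cite[Appendix~A]{BMD},
stated for events. Coon, Wang, and Huang \cite[Sec.~III]{Coon} worked with the
excess of a channel gain over a threshold in fixed gain relaying, and analyzed
it by Mellin transforms. Our contribution is the partition by arrival counts,
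which we have not seen applied to this problem.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:outage}
contains the proof. An example follows in Section~\ref{sec:example} and
conclusions in Section~\ref{sec:conclusions}. The appendix translates the
result into the notation of \cite{BMD}.

\subsection{Notation}

We write $\mathrm{Gamma}(\alpha,\beta)$ for the Gamma distribution with shape
$\alpha$ and scale $\beta$. For integers $n\geq0$ and real $s\geq0$, let
\begin{equation}
p_n(s)\triangleq e^{-s}\frac{s^n}{n!}
\end{equation}
with $0^0=1$. The modified Bessel function of the second kind is defined, for
$r>0$, by
\begin{equation}\label{eq:bessel}
K_\nu(2r)\triangleq\frac12\int_0^\infty u^{\nu-1}e^{-r(u+1/u)}\,\mathrm{d}u .
\end{equation}
Setting $u=e^\theta$ gives the familiar form
$\int_0^\infty e^{-2r\cosh\theta}\cosh(\nu\theta)\,\mathrm{d}\theta$ of
\cite[Eq.~(8.432.1)]{GR}.

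\section{Signal and System Model}\label{sec:model}

\subsection{Preliminaries on Poisson Arrivals}

A unit-rate Poisson process is a sequence of arrival times in $(0,\infty)$
whose successive gaps are independent exponential variables of mean one. It has
three textbook properties \cite[Ch.~2]{Gallager}:
\begin{itemize}
\item[P1)] A fixed interval of length $s$ contains exactly $n$ arrivals with
probability $p_n(s)$.
\item[P2)] The time of the $(n+1)$th arrival is $\mathrm{Gamma}(n+1,1)$
distributed; that is, it has density $p_n(\cdot)$.
\item[P3)] For fixed $s\geq0$, the arrivals after $s$, timed from $s$, form a
unit-rate Poisson process that is independent of the arrivals in $(0,s]$.
\end{itemize}

\subsection{End-to-End SNDR: Amplify-and-Forward Relaying}

We use the model of \cite[Sec.~II]{BMD}. Hop $i\in\{1,2\}$ has channel gain
$\rho_i$, transmit power $P_i>0$, noise power $N_i>0$, and level of impairments
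$\kappa_i\geq0$. Its hardware adds distortion with $\kappa_i^2$ times the power
of the transmitted signal. For given channel gains, the relay thus receives the
power $W=P_1\rho_1(1+\kappa_1^2)+N_1$. It applies the power gain
$G^2=P_2/\mathbb{E}\{W\}$ (fixed gain) or $G^2=P_2/W$ (variable gain).

The destination receives the power $(1+\kappa_2^2)\rho_2G^2W+N_2$, of which
$G^2P_1\rho_1\rho_2$ is useful. The ratio of the useful part to the rest is the
SNDR
\begin{equation}\label{eq:sndr}
\gamma=\frac{\rho_1\rho_2}{d\rho_1\rho_2+b_1\rho_1+b_2\rho_2+c}
\end{equation}
where $d=\kappa_1^2+\kappa_2^2+\kappa_1^2\kappa_2^2$,
$b_2=N_1(1+\kappa_2^2)/P_1$, and
\begin{equation*}
(b_1,c)=
\begin{cases}
\Big(0,\ \frac{N_2}{P_1G^2}\Big) & \text{for fixed gain},\\[1.5mm]
\Big(\frac{N_2(1+\kappa_1^2)}{P_2},\ \frac{N_1N_2}{P_1P_2}\Big)
& \text{for variable gain}.
\end{cases}
\end{equation*}
From now on, $b_1,b_2,d\geq0$ and $c>0$ are arbitrary constants. Both protocols
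are then included, as is ideal hardware ($d=0$, with $1/d=\infty$).

\section{Outage Probability Analysis}\label{sec:outage}

The OP at a threshold $x>0$ is $\Pout(x)\triangleq\Pr\{\gamma\leq x\}$. We
first describe the event $\{\gamma>x\}$ for any fading distribution, and then
find its probability under Nakagami-$m$ fading.

\subsection{Arbitrary Channel Fading Distributions}

Fix scales $\beta_1,\beta_2>0$ and normalize the gains as
$X\triangleq\rho_1/\beta_1$ and $Y\triangleq\rho_2/\beta_2$. For $0<x<1/d$,
let $t\triangleq x/(1-dx)$ and
\begin{equation}\label{eq:ABr}
A\triangleq\frac{b_2t}{\beta_1},\quad
B\triangleq\frac{b_1t}{\beta_2},\quad
r\triangleq\sqrt{AB+\frac{ct}{\beta_1\beta_2}} .
\end{equation}

\begin{lemma}\label{lem:event}
Let $\rho_1,\rho_2\geq0$. If $x\geq1/d$, then $\gamma\leq x$. If $0<x<1/d$,
then $\gamma>x$ holds if and only if
\begin{equation}\label{eq:event}
Y>B\quad\text{and}\quad X>A+\frac{r^2}{Y-B}.
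\end{equation}
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:sndr}, $\gamma>x$ is equivalent to
\begin{equation}\label{eq:cleared}
(1-dx)\rho_1\rho_2>x(b_1\rho_1+b_2\rho_2+c),
\end{equation}
which is impossible if $dx\geq1$. Otherwise, dividing by
$(1-dx)\beta_1\beta_2$ turns \eqref{eq:cleared} into
$X(Y-B)>A(Y-B)+r^2$. The right-hand side is positive because $r^2>AB$, so this
inequality forces $Y>B$. Division by $Y-B$ gives \eqref{eq:event}, and each
step is reversible.
\end{IEEEproof}

\begin{remark}[Ideal Hardware]\label{rem:threshold}
By \eqref{eq:cleared}, the OP at $x<1/d$ equals the OP at $t$ of the system
with $d=0$ and the same $b_1,b_2,c$. The underlying relation between the two
SNDRs appears in \cite[Appendix~B]{BMD}, where it is used to bound the
capacity.
\end{remark}

\subsection{Nakagami-$m$ and Rayleigh Fading Channels}

The next statement is \cite[Theorem~1]{BMD}, written with the abbreviations in
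\eqref{eq:ABr}.

\begin{theorem}\label{thm:main}
Let $\rho_i\sim\mathrm{Gamma}(\alpha_i,\beta_i)$, $i=1,2$, be independent, with
positive integer shapes $\alpha_i$. Then $\Pout(x)=1$ for $x\geq1/d$, while for
$0<x<1/d$,
\begin{equation}\label{eq:main}
\begin{split}
\Pout(x)=1-\sum_{j=0}^{\alpha_1-1}\sum_{n=0}^{\alpha_2-1}\sum_{k=0}^{j}\,
&p_{\alpha_2-1-n}(B)\,p_{j-k}(A)\\
\times\,&\frac{2r^{n+k+1}}{n!\,k!}K_{n-k+1}(2r).
\end{split}
\end{equation}
In particular, Rayleigh fading ($\alpha_1=\alpha_2=1$) gives
\begin{equation}\label{eq:rayleigh}
\Pout(x)=1-2r\,e^{-A-B}K_1(2r),\quad 0<x<1/d.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:event} settles the case $x\geq1/d$, so let $0<x<1/d$. By P2, we
may take $X$ to be the $\alpha_1$th arrival time of $\Pi_1$ and $Y$ the
$\alpha_2$th arrival time of $\Pi_2$, where $\Pi_1,\Pi_2$ are independent
unit-rate Poisson processes. For $n\geq0$, let $Z_n$ be the waiting time from
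$B$ until the $(n+1)$th subsequent arrival of $\Pi_2$. Let
$\mathcal{E}_{j,n,k}$ be the event that
\begin{itemize}
\item[(a)] $\Pi_2$ has exactly $\alpha_2-1-n$ arrivals in $(0,B]$;
\item[(b)] $\Pi_1$ has exactly $j-k$ arrivals in $(0,A]$; and
\item[(c)] $\Pi_1$ has exactly $k$ arrivals in $(A,A+r^2/Z_n]$.
\end{itemize}

The first condition in \eqref{eq:event} says that (a) holds for some
$n\in\{0,\ldots,\alpha_2-1\}$. This $n$ is unique, and $Y-B=Z_n$. The second
condition then says that the number $j$ of arrivals of $\Pi_1$ up to time
$A+r^2/Z_n$ is less than $\alpha_1$. Some number $k\leq j$ of these come after
$A$. Hence, $\{\gamma>x\}$ is the disjoint union of the events
$\mathcal{E}_{j,n,k}$ over the indices in \eqref{eq:main}.

Condition (a) concerns $\Pi_2$ up to $B$, condition (b) concerns $\Pi_1$ up to
$A$, and (c) concerns only the two processes after these fixed times. By P3,
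the three conditions are independent. By P1, (a) and (b) have probabilities
$p_{\alpha_2-1-n}(B)$ and $p_{j-k}(A)$. Finally, $Z_n$ is independent of
$\Pi_1$ and has density $p_n$ by P2 and P3, so (c) has probability
\begin{equation*}
\int_0^\infty\! p_k\Big(\frac{r^2}{z}\Big)p_n(z)\,\mathrm{d}z
=\frac{r^{n+k+1}}{n!\,k!}\int_0^\infty\! u^{n-k}e^{-r(u+1/u)}\,\mathrm{d}u
\end{equation*}
where $z=ru$. By \eqref{eq:bessel}, this is the last factor in
\eqref{eq:main}. Each summand there is thus $\Pr\{\mathcal{E}_{j,n,k}\}$, and
their sum is $\Pr\{\gamma>x\}$.
\end{IEEEproof}

Fixed gain relaying needs no separate treatment: it has $B=0$, so (a) is
possible only for $n=\alpha_2-1$ and the sum over $n$ has one non-zero term.
The threshold $x=0$ is trivial, since $\gamma>0$ with probability one.

\begin{remark}[Comparison of Proofs]
The proof in \cite{BMD} passes through a conditional distribution (Lemma~2
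there), an integral formula for the OP (Proposition~1 and Lemma~3), and a
six-parameter integral identity (Lemma~4). The coefficients then emerge from
algebraic simplification. Here, each summand arises in its final form. The two
binomial expansions correspond to cutting the processes at $A$ and $B$, which
takes no computation thanks to P3. The one analytic step that both proofs share
is recognizing the integral \eqref{eq:bessel}.
\end{remark}

\section{Numerical Illustration}\label{sec:example}

Most simulations in \cite{BMD} use $\alpha_1=\alpha_2=2$, for which there are
six events $\mathcal{E}_{j,n,k}$. Adding their probabilities and using
$K_2(2r)=K_0(2r)+K_1(2r)/r$ gives
\begin{equation}\label{eq:example}
\begin{split}
\Pout(x)=1-2r&e^{-A-B}\Big[r(1+A+B)K_0(2r)\\
&+\big((1+A)(1+B)+r^2\big)K_1(2r)\Big].
\end{split}
\end{equation}
Consider variable gain relaying with $x=15$, $\kappa_1=\kappa_2=0.149$, and an
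average signal-to-noise ratio $P_i\alpha_i\beta_i/N_i$ of 30~dB on both hops.
Then $A=B\approx0.0939$ and $r^2\approx0.0090$, and \eqref{eq:example} gives
$\Pout(15)\approx0.010$. This agrees with \cite[Sec.~VI-C]{BMD}, where $0.149$
is reported as the limit on the level of impairments for an OP of $10^{-2}$.

\section{Conclusions}\label{sec:conclusions}

Under Nakagami-$m$ fading with integer shapes, the outage formula for dual-hop
AF relaying with hardware impairments is a list of disjoint events. Each
normalized channel gain must exceed a fixed threshold, and the product of the
two excesses must exceed $r^2$. Restarting a Poisson process at each threshold
splits every event in the list into three independent parts. Two of them give
the Poisson factors of a summand, and the third gives its Bessel factor.

\appendix[The Formula in Its Original Notation]

To compare \eqref{eq:main} with the statement in \cite{BMD}, we undo the
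abbreviations. By \eqref{eq:ABr},
\begin{equation*}
r=\sqrt{\frac{b_1b_2t^2+ct}{\beta_1\beta_2}}
=\frac{t}{\sqrt{\beta_1\beta_2}}\Big(b_1b_2+\frac{c}{t}\Big)^{1/2}.
\end{equation*}
The product $B^{\alpha_2-1-n}A^{j-k}r^{n+k+1}$ therefore contains the factor
$t^{\alpha_2+j}$, and the $(j,n,k)$th summand in \eqref{eq:main} reads
\begin{equation*}
\begin{split}
&2e^{-t\left(\frac{b_1}{\beta_2}+\frac{b_2}{\beta_1}\right)}\,C(j,n,k)\,
t^{\alpha_2+j}\Big(b_1b_2+\frac{c}{t}\Big)^{\frac{n+k+1}{2}}\\
&\qquad\times K_{n-k+1}\Bigg(2\sqrt{\frac{b_1b_2t^2+ct}{\beta_1\beta_2}}\Bigg)
\end{split}
\end{equation*}
where
\begin{equation*}
C(j,n,k)=\frac{b_1^{\alpha_2-n-1}\,b_2^{j-k}\,
\beta_1^{\frac{k-n-1-2j}{2}}\,\beta_2^{\frac{n-k+1-2\alpha_2}{2}}}
{k!\,(j-k)!\,n!\,(\alpha_2-n-1)!}.
\end{equation*}
With $t=x/(1-dx)$, this is exactly the summand in \cite[Theorem~1]{BMD}.
Likewise, \eqref{eq:rayleigh} is the Rayleigh formula of that theorem, in which
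$\beta_i$ is denoted $\Omega_i$.

\end{document}
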